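\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{\bf Static, Translation-Invariant, Perfect-Fluid Solutions of
Einstein's Field Equations are Cylindrically Symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Static perfect-fluid solutions that are invariant under translations
in one direction are studied without assuming rotational symmetry.
The equation of state may be any one for which $0<p\le\rho$ and
$p/\rho$ does not decrease with $p$. Every complete solution of finite
mass per unit length, whose potential tends to infinity at large
distances, is shown to be cylindrically symmetric. The radius may be
finite or infinite, and the field need not be weak. For $\rho=p$,
Evans's cylinder is the only solution.

\vspace{0.5cm}

Static fluid cylinders have been found in closed form by Evans [1],
Bronnikov [2], Kramer [3] and Philbin [4], among others. Sharif [5]
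obtained solutions with $\rho+3p=0$ and $\rho=p$ by taking one metric
function to be constant. The most general results are due to
Bi\v{c}\'ak, Ledvinka, Schmidt and \v{Z}ofka [6] and to Fj\"allborg
[7], who proved that a barotropic equation of state and a central
pressure determine exactly one cylinder with a regular axis. All this
work, and the work on fluid cylinders reviewed in [8], assumes that the
cross-section is circular. Here we derive this from the field
equations. The corresponding theorem for stars, that they are
spherical, was proved by Beig and Simon [9], Lindblom and
Masood-ul-Alam [10] and Masood-ul-Alam [11]. Their proofs use the
positive mass theorem and the conformal flatness of the spherical
model, and neither is available for a cylinder. To our knowledge, no
such theorem was known for relativistic cylinders.

We consider the metric
\begin{equation}
ds^2=e^{\nu}dt^2-g-e^{\mu}dz^2, \tag{1}
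\end{equation}
where $g$ is a Riemannian metric on a connected, oriented, non-compact
surface $\Sigma$ without boundary, and $\nu,\mu$ are functions on
$\Sigma$. The source is a perfect fluid at rest, with density $\rho$ and
pressure $p$. We assume the following.
\begin{description}
\item{(a)} The metric $g$ is complete, $\nu\to\infty$ at infinity on
$\Sigma$, and $\int_\Sigma\rho\,dA_g<\infty$.
\item{(b)} The fluid region, where $p>0$, is either all of $\Sigma$ or a
bounded connected domain with smooth boundary. In the second case $p=0$
on the boundary and there is vacuum outside. The metric is smooth,
except that it need only be $C^{1,1}$ across this boundary.
\item{(c)} The equation of state $\rho(p)$ is smooth for $p>0$ and has a
finite limit as $p\to0$. Up to the largest pressure that occurs,
$p\le\rho$ and $p/\rho$ is a non-decreasing function of $p$.
\end{description}
Condition (c) holds for $\rho=\rho_b+\gamma p$ with $\rho_b\ge0$ and
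$\gamma\ge1$. It holds for polytropes and for constant density as long
as $p\le\rho$. Our result is the following.

\medskip\noindent
\emph{Every solution (1) of Einstein's equations that satisfies (a)--(c)
is cylindrically symmetric. More precisely, $\Sigma$ is a plane, and in
polar coordinates about a regular axis}
\begin{equation}
ds^2=e^{\nu(r)}dt^2-dr^2-e^{\lambda(r)}d\theta^2-e^{\mu(r)}dz^2 . \tag{2}
\end{equation}

Our procedure is to average over the level curves of $\nu$. The radial
constraint equation of a circular cylinder then becomes an inequality,
and completeness forces it to be an equality. This follows the pattern
of the isoperimetric proof of symmetry for semilinear equations in the
flat plane, due to Lions [12] (see also [13]). Monotone level-set
integrals were used for static vacuum metrics in [14].

Put $U=\nu/2$, $w=(\nu+\mu)/2$, $\hat g=e^{2U}g$ and
$h=\hat g+e^{2w}dz^2$. Since $U$ is bounded below, $\hat g$ and $h$ are
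complete. From now on lengths, areas, $\nabla$, $\Delta$ and the Gauss
curvature $K$ refer to $\hat g$. We write $u=|\nabla U|$, $n=\nabla U/u$
and
\[
q=8\pi p\,e^{-2U},\qquad f=4\pi(\rho+3p)e^{-2U}.
\]
Einstein's equations are
\begin{equation}
{\rm Ric}(h)=2\,dU\otimes dU-2q\,h,\qquad {\cal L}U=f, \tag{3}
\end{equation}
where ${\cal L}=\Delta+\nabla w\cdot\nabla$ is the Laplacian of $h$ on
functions independent of $z$. On $\Sigma$ they read
\begin{gather}
\Delta U=f-\nabla U\cdot\nabla w,\qquad
\Delta w=2q-|\nabla w|^2,\qquad K=u^2-q, \tag{4}\\
\nabla^2w+dw\otimes dw=(u^2+q)\,\hat g-2\,dU\otimes dU. \tag{5}
\end{gather}

By the Euler equation $dp=-(\rho+p)dU$, the pressure in the fluid is a
decreasing function of $U$. If the fluid is bounded, $U$ has a constant
value $U_*$ on its boundary, and $u>0$ there by Hopf's lemma. The
maximum principle then gives $U>U_*$ in the vacuum. If the fluid fills
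$\Sigma$, we put $U_*=\infty$. In both cases $q$ and $f$ are bounded
functions of $U$. Let $U_0=\min U$, and let the index $0$ denote values
at $U_0$. For $U<U_*$ we define
\[
k=\frac fq=\frac{\rho+3p}{2p},\qquad \zeta=\frac12\ln\frac{q_0}{q}.
\]
With a dash for the derivative with respect to the value of $U$,
condition (c) gives
\begin{equation}
q'=-2f,\qquad \zeta'=k\ge2,\qquad k'\ge0 . \tag{6}
\end{equation}
Note that $\zeta$ increases from $0$ to $\infty$ on $(U_0,U_*)$.

We first prove a gradient estimate of Modica's type [15],
\begin{equation}
u^2\le\tfrac54\,(q_0-q). \tag{7}
\end{equation}
Let $P=u^2+q-q_0-\int_{U_0}^Uq\,dU$, so that $-\frac54q_0\le P\le u^2$.
Here we used $\int_{U_0}^Uq\le\frac12\int_{U_0}^Uf=\frac14(q_0-q)$,
which also shows that (7) follows from $P\le0$. Bochner's formula and
Eq.~(3) give
\[
\tfrac12{\cal L}(u^2+q)=|{\rm Hess}_hU|^2-f^2+2u^2(u^2-q).
\]
This holds weakly across the boundary of the fluid, because
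$\frac12\nabla(u^2+q)=\nabla^2U(\nabla U)-({\cal L}U)\nabla U$ and the
third derivatives cancel in the divergence. Where $u>0$, we have
$\nabla^2U(n,n)=f+q/2+\xi$ with $\xi=\partial_nP/2u$. Keeping only this
component of the Hessian, we find
\[
\tfrac12{\cal L}P\ge\tfrac12qf+\tfrac14q^2+(2f+q)\xi+\xi^2+(f-2q)u^2+2u^4 .
\]
Hence, wherever $P>0$,
\begin{equation}
{\cal L}P\ge4P^2-C|\nabla P|/\sqrt P,\qquad C=\sup(2f+q). \tag{8}
\end{equation}
By the strong maximum principle for weak subsolutions [16, Theorem
8.19], $P$ has no positive maximum.

Suppose that $\sup P$ is positive, possibly infinite, and not attained.
Make $z$ periodic and put $\phi=-(P+2q_0)^{-1/2}$. The metric $h$ is
complete and its Ricci curvature is bounded below. The Omori--Yau
principle [17] therefore gives a sequence along which $\phi\to\sup\phi$,
$|\nabla\phi|\to0$ and $\limsup{\cal L}\phi\le0$. The sequence leaves
every compact set, so $h$ and $\phi$ may first be smoothed near the
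boundary of the fluid. But (8) gives
\[
\frac{{\cal L}\phi}{\sqrt{P+2q_0}}\ge\frac{2P^2}{(P+2q_0)^2}
-\frac{C|\nabla\phi|}{\sqrt{P(P+2q_0)}}-3|\nabla\phi|^2,
\]
and the right-hand side has a positive limit. This contradiction proves
(7).

We now turn to the level curves. For $\tau>U_0$, let
$\Omega_\tau=\{U<\tau\}$, which is bounded, and put
\[
M=\int_{\Omega_\tau}\Delta U,\qquad B=\int_{\Omega_\tau}\Delta w,\qquad
\Theta=2\pi-\int_{\Omega_\tau}K .
\]
The critical set of $U$ has zero area. In the fluid this is because
$\Delta U=f>0$ at critical points, and in the vacuum the critical points
are isolated. By the coarea formula, the integral of a locally
integrable function over $\Omega_\tau$ is thus locally absolutely
continuous in $\tau$. Almost every $\tau$ is a regular value, and all
formulas involving level curves or derivatives are meant for almost
every $\tau$.

We have $M=\oint u\,dl$ and $B=\oint\partial_nw\,dl$, the integrals being
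over $\partial\Omega_\tau$. Moreover $M>0$ for every $\tau>U_0$, since
$\oint e^wu\,dl=\int_{\Omega_\tau}e^wf$. Let $\langle\cdot\rangle$ be
the mean on $\partial\Omega_\tau$ with respect to the probability measure
$u\,dl/M$, and define
\begin{gather*}
y=\frac{\partial_nw}{u},\qquad \alpha=\frac\Theta M,\qquad
\beta=\frac BM=\langle y\rangle,\\
V=q\langle u^{-2}\rangle,\qquad
D=\Big\langle\Big|\frac{\nabla w}{u}-\beta n\Big|^2\Big\rangle .
\end{gather*}
Eqs.~(4) give
\[
M'=M(kV-\beta),\qquad B'=M(2V-\beta^2-D),\qquad \Theta'=M(V-1),
\]
where $V$ and $kV$ are zero in the vacuum. Therefore
\begin{equation}
\alpha'=V(1-k\alpha)+\alpha\beta-1,\qquad \beta'=V(2-k\beta)-D. \tag{9}
\end{equation}

Completeness now fixes the topology. By Huber's theorem [18], a complete
surface on which the negative part of $K$ is integrable has finite
topological type, and $\int K\le2\pi\chi(\Sigma)$, where $\chi$ is the
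Euler characteristic. (Smoothing the metric on a compact set does not
change $\int K$.) The theorem applies because $K\ge-q$ and
$\int q=8\pi\int p\,dA_g<\infty$. Consequently
\begin{equation}
\int_{U_0}^\infty M\,d\tau=\int_\Sigma u^2<\infty . \tag{10}
\end{equation}
By Eq.~(4), $B$ has a limit $B_\infty\in[-\infty,\infty)$. Since
$M'\ge-B$, (10) forces $B_\infty\ge0$. Eqs.~(4) also give
\[
\int_{\Omega_\tau}K-B+2M=
\int_{\Omega_\tau}\big(|\nabla U-\nabla w|^2+2f-3q\big),
\]
which is positive and non-decreasing in $\tau$. Along a sequence
$\tau\to\infty$ on which $M\to0$, it tends to
$\int K-B_\infty\le2\pi\chi(\Sigma)$. Hence $\chi(\Sigma)>0$, so
$\Sigma$ is a plane, and
\begin{equation}
\alpha+\beta\ge2 . \tag{11}
\end{equation}
Since ${\cal L}U\ge0$, the sets $\Omega_\tau$ have no holes. For regular
$\tau$ they are therefore unions of discs. If $\kappa$ is the geodesic
curvature of the level curves, the Gauss--Bonnet formula gives
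\begin{equation}
\oint\kappa\,dl\ge\Theta . \tag{12}
\end{equation}

We also need the behaviour as $\tau\to U_0$. Let $A$ be the area of
$\Omega_\tau$ and $L$ its perimeter. Then $A\to0$, $\Theta\to2\pi$,
$M=(f_0+o(1))A$, $B=O(A)$ and $B\le2q_0A$. Thus $\beta$ stays bounded and
$\limsup\beta\le2/k_0\le1$. By Eq.~(9), $\beta$ cannot increase where it
exceeds $1$. Together with (11), this shows that for all $\tau$
\begin{equation}
\beta\le1\le\alpha . \tag{13}
\end{equation}
Bol's inequality [19] states that a disc with $K\le K_1$ satisfies
$L^2\ge4\pi A-K_1A^2$. Applying it to each component and using the
Cauchy--Schwarz inequality, we get $MA'\ge L^2\ge(4\pi+o(1))A$. It
follows that $M\ge(4\pi+o(1))(\tau-U_0)$. In the fluid we define
\[
s_1=\alpha\beta-1,\qquad s_2=\frac{2(\alpha+\beta)}k-2,\qquad
s=\max(s_1,s_2),
\]
and we keep the definition of $s_1$ in the vacuum. Near $U_0$ we have
$s\le(2+o(1))\alpha/k_0$ and $\zeta=(k_0+o(1))(\tau-U_0)$. Therefore
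\begin{equation}
\limsup_{\tau\to U_0}\,s\zeta\le1,\qquad
\limsup_{\tau\to U_0}\,sM<\infty . \tag{14}
\end{equation}

The quantity to be compared with $s$ is the geometric mean of $q/u^2$.
For $U_0<\tau<U_*$, put
\[
\sigma=q\,e^{-2\langle\ln u\rangle},\qquad x=\langle\ln u\rangle-\ln u,
\qquad E=\langle\eta(x)\rangle,
\]
where $\eta(x)=1+(2x-1)e^{2x}\ge0$. Then $\langle x\rangle=0$,
$q/u^2=\sigma e^{2x}$ and $V=\sigma\langle e^{2x}\rangle\ge\sigma$. On a
circular cylinder, $\sigma=s_1$ is the radial constraint equation.

The function $\ln u$ is locally integrable in the fluid, because
$\nabla^2U\ne0$ at the critical points. The divergence theorem and the
identity $\partial_nu=\Delta U-\kappa u$ give
\[
M\langle\ln u\rangle=\int_{\Omega_\tau}\big[(1+\ln u)\Delta U-\kappa u\big].
\]
To justify this at the critical points, replace $\ln u$ by
$\frac12\ln(u^2+\epsilon)$ and let $\epsilon\to0$. So $\sigma$ is
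positive and locally absolutely continuous. Since
$\Delta U/u^2=k\sigma e^{2x}-y$, we obtain
\[
\langle\ln u\rangle'=\big\langle(1-x)(k\sigma e^{2x}-y)\big\rangle
-\frac1M\oint\kappa\,dl .
\]
Using (12) and $2\sigma\langle xe^{2x}\rangle=\sigma E+V-\sigma$, this
becomes
\begin{equation}
\sigma'\ge k\sigma\,(s_2-\sigma-V)+k\sigma^2E-2\sigma\langle xy\rangle . \tag{15}
\end{equation}
From Eqs.~(9), with $k'\ge0$ and (11), we have
\begin{align}
s_1'&=kV(s_2-2s_1)-\beta(V-s_1)-\alpha D, \tag{16}\\
s_2'&\le-kVs_2-\Big(2k-\frac8k\Big)V-\frac2k(V-s_1)-\frac2kD. \tag{17}
\end{align}

To treat $s_1$ and $s_2$ together, define
\[
(a,b,c)=\begin{cases}
(\beta,\ \alpha,\ \beta)&\text{where } s_1>s_2,\\
(2k-6/k,\ 2/k,\ 2/k)&\text{where } s_1\le s_2 .
\end{cases}
\]
In both alternatives $c\le1$ and $kb\ge2$. Also, $c<0$ is possible only
if $s<-1$. Eqs.~(16)--(17) imply
\begin{equation}
s'\le-kVs-c(V-s). \tag{18}
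\end{equation}
Now subtract (16) or (17) from (15). In the first alternative use
$(V-\sigma)(s_1-s_2)\ge0$. In the second use $s_1\le s_2$ and
$2k-8/k\ge0$. For $\omega=\sigma-s$ the result is
\begin{gather}
\omega'\ge\big[c-k(\sigma+V)\big]\omega+R, \tag{19}\\
R=a(V-\sigma)+k\sigma^2E-2\sigma\langle xy\rangle+bD. \nonumber
\end{gather}
Since $\langle xy\rangle=\langle x(y-\beta)\rangle$ and
$\langle(y-\beta)^2\rangle\le D$, we have
$2\sigma\langle xy\rangle\le bD+\sigma^2\langle x^2\rangle/b$. In the
first alternative $ab=1+s$ and $b\ge1$. In the second,
$ab=4-12/k^2\ge1$. Writing $s_-=\max(-s,0)$, we conclude that
\begin{equation}
R\ge\frac\sigma b\langle F(x)\rangle-Vs_-,\qquad
F(x)=e^{2x}-1-2x+\sigma\big(2\eta(x)-x^2\big). \tag{20}
\end{equation}

The function $F$ can be negative for large negative $x$, that is, where
the gradient is much larger than its mean. The estimate (7) excludes
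this. We claim that on a level curve
\begin{equation}
\sigma\zeta\le\tfrac65\quad\Longrightarrow\quad
F(x)\ge0,\ \text{ with equality only where } x=0. \tag{21}
\end{equation}
The function $2\eta-x^2$ has derivative $2x(4e^{2x}-1)$, vanishes at
$x=0$, and equals $1-6e^{-2}>0$ at $x=-1$. It is therefore non-negative
for $x\ge-1$, which proves (21) in that range. Next, (7) gives
\begin{equation}
e^{-2x}=\frac{\sigma u^2}q\le\tfrac54\,\sigma(e^{2\zeta}-1)
\le\tfrac52\,\sigma\zeta\,e^{2\zeta}. \tag{22}
\end{equation}
Let $x=-j<-1$ and $\sigma\zeta\le\frac65$. Then
$j\le\zeta+\frac12\ln3<\zeta+\frac35$, so $\sigma\le6/(5j-3)$. Also
$2\eta(x)\ge2\eta(-1)>1$. Hence
\[
F(x)\ge2j-1-\frac{6(j^2-1)}{5j-3}=\frac{4j^2-11j+9}{5j-3}>0,
\]
and (21) is proved.

We can now establish the basic inequalities
\begin{equation}
s\le\sigma,\qquad s\le1/\zeta\qquad(U_0<\tau<U_*). \tag{23}
\end{equation}
Let $I=(U_0,\tau_1)$, with $\tau_1\le U_*$, be the largest interval on
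which $s\zeta<\frac65$. It is not empty, by (14). At points of $I$ where
$\omega<0$, we have $0<\sigma<s$, so (20) and (21) give $R\ge0$.
Eq.~(19) and $M'=M(kV-\beta)$ then yield
\[
(M|\omega|)'\le(1-\beta-k\sigma)\,M|\omega| .
\]
If $\omega<0$ at one point of $I$, it follows that $\omega<0$ all the
way down to $U_0$. Since $x\le0$ somewhere on each level curve, (22)
gives $\sigma\ge\frac45(e^{2\zeta}-1)^{-1}$. Thus
$\int k\sigma\,d\tau=\int\sigma\,d\zeta$ diverges at $U_0$, while $\beta$
stays bounded, and so $M|\omega|\to\infty$. But $M|\omega|\le Ms$, which
is bounded by (14). Hence $\omega\ge0$ on $I$.

Where $s>0$ on $I$, we now have $c\ge0$ and $V\ge s$, so (18) gives
$s'\le-ks^2$. Integrating from $U_0$ gives $s\le1/\zeta$. Therefore
$\tau_1=U_*$, and (23) follows.

It remains to show that $\sigma=s$. Put
\[
\hat\sigma=\min\Big(\sigma,\frac6{5\zeta}\Big),\qquad
\delta=\hat\sigma-s .
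\]
By (23), $\delta\ge s_-\ge0$. Wherever $c\ge0$, we have
\begin{equation}
\delta'\ge(c-k\hat\sigma-kV)\,\delta-Vs_- . \tag{24}
\end{equation}
For $\sigma\zeta\le\frac65$ this follows from (19)--(21). For
$\sigma\zeta>\frac65$ it follows from (18), because then
$\hat\sigma'=-\frac56k\hat\sigma^2\ge-kV\hat\sigma$. If $\delta\le1$, then
$s\ge-1$ and $c\ge0$, so that
\begin{equation}
\delta'\ge-3kV\delta\qquad\text{wherever }\delta\le1 . \tag{25}
\end{equation}
Thus, if $\delta$ is positive at one level and $kV$ is integrable up to
$U_*$, then $\delta$ stays bounded away from zero as $\tau\to U_*$. We
prove that $\delta\equiv0$ separately in the cases (A) $U_*<\infty$, (B)
$U_*=\infty$ with $\rho\not\equiv p$, and (C) $U_*=\infty$ with
$\rho\equiv p$.

\medskip
\textbf{Case (A):} Since $\zeta\to\infty$ at the surface, (23) gives
$s_1(U_*)\le0$. In the vacuum, Eqs.~(9) reduce to
\[
\alpha'=s_1,\qquad \beta'=-D,\qquad s_1'=\beta s_1-\alpha D .
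\]
There $B$ is non-increasing and $B_\infty\ge0$, so $\beta\ge0$. Hence
$s_1$ is non-positive and non-increasing. If it were negative anywhere,
$\alpha$ would tend to $-\infty$, contrary to (13). Thus
\begin{equation}
s_1=0,\qquad D=0\qquad(\tau\ge U_*), \tag{26}
\end{equation}
and $\beta=1/\alpha$ is a positive constant in the vacuum. It follows
that $\delta\le\hat\sigma-s_1\to0$ as $\tau\to U_*$ from below. Since
$kV=M'/M+\beta$ is integrable up to $U_*$, (25) shows that
$\delta\equiv0$.

\medskip
\textbf{Case (B):} Eq.~(9) and $\alpha\ge1$ give
\begin{equation}
\alpha'=-(V-s_1)-V(k\alpha-2)\le-\delta-(k-2)V . \tag{27}
\end{equation}
As $\alpha$ is bounded below, both $\delta$ and $(k-2)V$ are integrable
at infinity. Here $k$ is non-decreasing and eventually greater than $2$,
so $kV$ is integrable as well. If $\delta$ were positive somewhere, (25)
would keep it away from zero, and it could not be integrable. Hence
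$\delta\equiv0$.

\medskip
\textbf{Case (C):} Now $k=2$ and $\zeta=2(\tau-U_0)$. By (11) and (13),
$s_2=\alpha+\beta-2\ge0$ and $s_2-s_1=(\alpha-1)(1-\beta)\ge0$. So $c=1$
and $s_-=0$ throughout, and (24) gives
\[
(M\delta)'\ge(1-\beta-2\hat\sigma)\,M\delta
\ge-\frac{6\,M\delta}{5(\tau-U_0)} .
\]
If $\delta$ were positive somewhere, $\sqrt{M\delta}$ would be bounded
below by a positive multiple of $(\tau-U_0)^{-3/5}$ for large $\tau$.
This is not integrable. But $M$ is integrable by (10), and $\delta$ is
integrable at infinity by (27), which still holds. Hence
$\delta\equiv0$.

\medskip
In every case $\hat\sigma=s\le1/\zeta$, so $\sigma=s>0$ and
$\omega\equiv0$. Eqs.~(19)--(21) then force $x\equiv0$ on almost every
level curve in the fluid. With $x\equiv0$ we have $R=bD$, so $D=0$ as
well. Using (26) in Case (A), we obtain by continuity
\[
u^2=\frac{q(U)}{\sigma(U)}\quad(U_0<U<U_*),\qquad
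\nabla w=\beta(U)\nabla U\quad(U>U_0).
\]
In Case (A) the fluid region is a disc, so the vacuum region is
connected. Contracting Eq.~(5) with $\nabla U$ there shows that
$u^2e^{2(\beta+1/\beta)U}$ is constant. It is positive because $u>0$ on
the surface.

Thus, on the whole set $U>U_0$, $u$ is a positive function of $U$. The
function $U$ has no critical points there, so each level set is a single
closed curve. Then $w$, $\Delta U=f-\beta u^2$ and
$\kappa=(\Delta U-\partial_nu)/u$ are also functions of $U$. The level
curves are therefore parallel and each has constant curvature. This means
that $\hat g=d\hat r^2+\varphi(\hat r)^2d\theta^2$, with $U$ and $w$
depending on $\hat r$ alone.

By (14), $L^2=M^2s/q\to0$ as $\tau\to U_0$, so the discs $\Omega_\tau$
shrink to a point. The rotations in $\theta$ extend to this point as
isometries, and it is a regular axis. Setting $dr=e^{-U}d\hat r$ gives
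the metric (2), which completes the proof.

The results known for circular cylinders now apply to all solutions
satisfying (a)--(c). By [7, Theorem 4], the equation of state and the
maximum pressure $p_0$ determine the solution up to a rescaling of $t$
and $z$. If $\int_0^{p_0}dp/(\rho+p)$ converges, this solution has finite
radius [7, Theorem 5] and a Levi-Civita exterior. In particular, a static
cylinder of constant density with $p_0\le\rho$ must be circular. For
$\rho=\gamma p$ with $\gamma\ge1$, only the cylinders of [1, 2] with a
regular axis can occur. For $\rho=p$ we have ${\cal L}\mu=2(2q-f)=0$, so
$\mu$ is constant and the solution is
\[
ds^2=e^{8\pi p_0\varrho^2}(dt^2-d\varrho^2)-\varrho^2d\theta^2-dz^2,\qquad
\rho=p=p_0\,e^{-8\pi p_0\varrho^2}.
\]
This is the regular member of Case (C) of [5]. Both the rotational
symmetry and the condition $\mu=0$, which were assumed there, are thus
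consequences of the field equations and (a)--(c).

The proof does not cover equations of state that violate (c), such as
$\rho+3p=0$. Nor does it cover a translational Killing vector that is not
hypersurface orthogonal.

\vspace{0.5cm}

{\bf \Large References}

\begin{description}
\item{[1]} A.B. Evans: J. Phys. \textbf{A10} (1977) 1303.
\item{[2]} K.A. Bronnikov: J. Phys. \textbf{A12} (1979) 201.
\item{[3]} D. Kramer: Class. Quantum Grav. \textbf{5} (1988) 393.
\item{[4]} T.G. Philbin: Class. Quantum Grav. \textbf{13} (1996) 1217;
arXiv:gr-qc/9512029.
\item{[5]} M. Sharif: \emph{Cylindrically Symmetric, Static,
Perfect-Fluid Solutions of Einstein's Field Equations},
arXiv:gr-qc/0702045.
\item{[6]} J. Bi\v{c}\'ak, T. Ledvinka, B.G. Schmidt and M. \v{Z}ofka:
Class. Quantum Grav. \textbf{21} (2004) 1583; arXiv:gr-qc/0403012.
\item{[7]} M. Fj\"allborg: Class. Quantum Grav. \textbf{24} (2007) 2253;
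theorem numbers refer to arXiv:gr-qc/0604059.
\item{[8]} K.A. Bronnikov, N.O. Santos and A. Wang: Class. Quantum Grav.
\textbf{37} (2020) 113002; arXiv:1901.06561.
\item{[9]} R. Beig and W. Simon: Commun. Math. Phys. \textbf{144} (1992)
373.
\item{[10]} L. Lindblom and A.K.M. Masood-ul-Alam: Commun. Math. Phys.
\textbf{162} (1994) 123.
\item{[11]} A.K.M. Masood-ul-Alam: Gen. Rel. Grav. \textbf{39} (2007) 55.
\item{[12]} P.-L. Lions: Applicable Anal. \textbf{12} (1981) 267.
\item{[13]} S. Chanillo and M.K.-H. Kiessling: Geom. Funct. Anal.
\textbf{5} (1995) 924.
\item{[14]} V. Agostiniani and L. Mazzieri: Commun. Math. Phys.
\textbf{355} (2017) 261.
\item{[15]} L. Modica: Commun. Pure Appl. Math. \textbf{38} (1985) 679.
\item{[16]} D. Gilbarg and N.S. Trudinger: \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed. (Springer, Berlin,
1983).
\item{[17]} S.-T. Yau: Commun. Pure Appl. Math. \textbf{28} (1975) 201.
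\item{[18]} A. Huber: Comment. Math. Helv. \textbf{32} (1957) 13.
\item{[19]} G. Bol: Jahresber. Deutsch. Math.-Verein. \textbf{51} (1941)
219.
\end{description}
\end{document}
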